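\documentclass[10pt,oneside]{amsart}
\usepackage[hscale=0.8,top=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\Ad}{\mathbb{A}}
\newcommand{\Af}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator*{\colim}{colim}

\title{Algebraic cycles via Beilinson-Parshin adeles}
\author{Claude}
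\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $K$-groups of the Beilinson-Parshin adelic rings of a smooth variety over any field form a flasque resolution of the sheaves of $K$-groups. In particular, Chow groups of every codimension are idele class groups: $\CH^p(X)\simeq H^p(K_p(\Ad_X^\bullet))$. The resolution exists for every finitary localizing invariant and every motivic spectrum, and it identifies the adelic descent spectral sequence with that of Brown and Gersten. For smooth arithmetic schemes we prove the result for $K$-theory with finite coefficients invertible on the base. The main step is a form of Gersten's conjecture for the non-Noetherian adelic rings themselves.
\end{abstract}
\maketitle

\section*{Introduction}

Recall the idelic description of divisor classes. Let $X$ be a smooth connected curve over a field, with function field $F$, adeles $\Ad$ and integral adeles $\mathbb{O}$. Applying $K_1$ to the fracture square of $X$ gives an exact sequence
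\[
1\to \OO(X)^\times\to F^\times\times\mathbb{O}^\times\to\Ad^\times\to \mathrm{Pic}(X)\to 1 ,
\]
which underlies both class field theory and Weil's uniformization of vector bundles.

Parshin \cite{Par76} and Beilinson \cite{Bei} replaced the square by a cube. For $X$ of dimension $d$ and each non-empty subset $I\subseteq[0,d]=\{0,\dots,d\}$, there is a ring $\Ad_I$. It is a restricted product of iterated completed localizations, taken over the flags of subvarieties whose dimensions are the elements of $I$. A functor $G$ from rings to abelian groups then gives a complex
\[
G(\Ad_X^\bullet):\qquad \bigoplus_{|I|=1}G(\Ad_I)\to\bigoplus_{|I|=2}G(\Ad_I)\to\dots\to G(\Ad_{[0,d]})
\]
in degrees $0,\dots,d$. For the additive group, it computes $H^*(X,\OO_X)$, see \cite{Bei,Hub}. The multiplicative problem, which goes back to Parshin's $K_2$-ideles of a surface \cite{Par78}, is to obtain algebraic cycles from the same rings. We solve it for all smooth varieties.

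\begin{itheorem}[Corollary \ref{cor-chow}]\label{intro-K}
Let $X$ be a smooth variety over an arbitrary field. For all $p$ and $q$ there are canonical isomorphisms
\[
H^p\bigl(K_q(\Ad_X^\bullet)\bigr)\simeq H^p(X,\KK_q),\qquad\text{in particular}\qquad H^p\bigl(K_p(\Ad_X^\bullet)\bigr)\simeq \CH^p(X).
\]
\end{itheorem}

The second isomorphism is given by iterated residues along flags. In top degree it reads
\[
\CH_0(X)\;\simeq\;K_d(\Ad_{[0,d]})\Big/\sum_{i=0}^d \operatorname{im} K_d(\Ad_{[0,d]\setminus i}),
\]
so over a finite field it puts unramified class field theory in idelic form in every dimension.

Earlier results either concern surfaces or leave out the completions. Osipov \cite{Osi} computed $H^*(X,\KK_2)$ for a smooth surface by explicitly specified restricted products of $K_2$-groups of local factors. Braunling \cite{Bra} constructed ideles of a smooth surface with coefficients in a cycle module, and Chinburg-Pappas-Taylor \cite{CPT} used adelic Chow groups of arithmetic surfaces. In arbitrary dimension, Gorchinskiy \cite{Gor} constructed an adelic resolution of $\KK_q$ on smooth varieties over an infinite perfect field. His groups are built from the stalks of the sheaf and involve no completions; they are not the $K$-groups of the rings $\Ad_I$.

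A second line of work studies the rings $\Ad_I$ through descent. Groechenig \cite{Gro} proved adelic descent for perfect complexes. Brav and Konovalov \cite{BK} obtained the rings from the skeletal filtration in solid geometry and proved descent for solid sheaves. Kim \cite{Kim} proved descent for localizing invariants, and Konovalov \cite{Kon} did so for their continuous variants. Kim's theorem yields a spectral sequence whose $E_2$-page consists of the groups $H^p(K_q(\Ad_X^\bullet))$, but it does not compute them. Our result computes this page, for $K$-theory and for a large class of other theories.

\begin{itheorem}[Theorem \ref{thm-main} and Corollary \ref{cor-ss}]\label{intro-general}
Let $X$ be a smooth variety over a field. Let $E$ be a localizing invariant commuting with filtered colimits, or the cohomology theory represented by a motivic spectrum. Then the complex $\pi_qE(\Ad^\bullet)$ is a flasque resolution of the Zariski sheaf associated with $\pi_qE$. The adelic descent spectral sequence for $E(X)$ agrees with the Brown-Gersten spectral sequence from $E_2$ on.
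\end{itheorem}

This applies for instance to motivic cohomology, algebraic cobordism and topological Hochschild homology. The proof also covers \'etale cohomology, and it works in families. In particular, it shows that the idele class groups are discrete for the condensed structure coming from \cite{BK}.

For arithmetic schemes we obtain the following.

\begin{itheorem}[Theorem \ref{thm-arith}]\label{intro-arith}
Let $X$ be smooth over a number ring in which $m$ is invertible. For $q\ge2$, the complex $K_q(\Ad^\bullet;\Z/m)$ is a flasque resolution of the sheaf $\KK_q(\Z/m)$. In particular, $H^p(K_p(\Ad_X^\bullet;\Z/m))\simeq\CH^p(X)/m$ for $p\ge2$.
\end{itheorem}

The idea is to play the skeletal filtration against the cube. Filtering $E(\Ad_I)$ by dimension of supports \emph{in $X$} produces a Cousin complex for each $I$, hence a double complex. Exactness in the direction of the cube is a consequence of formal excision, as in \cite{Kim}. Exactness in the other direction is a Gersten conjecture for $\Ad_I$, and this is the heart of the paper (Theorem \ref{thm-gersten}).

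The rings $\Ad_I$ are not Noetherian, and they see infinitely many points at once, so the known cases of Gersten's conjecture do not apply to them. We use the effacement argument of Quillen \cite{Qui} and Gabber \cite{CTHK}, together with two properties of adeles. Open covers become disjoint unions, and quasi-finite morphisms become finite. As a result, along a hypersurface the adeles of $X$ look like an affine line over the adeles of a variety of smaller dimension. Effacement, which on $X$ is only local, thereby becomes global.

We do not prove Theorem \ref{intro-arith} with integral coefficients. Our method would need Gersten's conjecture for discrete valuation rings of mixed characteristic, which to our knowledge is open. Nor do we treat regular arithmetic schemes that are not smooth, where Gersten injectivity can fail \cite{Fel}.

\medskip
\noindent\textbf{Outline.} Section 1 collects the properties of adelic rings and the axioms for cohomology theories. Section 2 studies the Cousin complexes of the skeletal filtration. In section 3 we prove the Gersten conjecture for adelic rings, first for affine space and then in general. Section 4 contains the main theorem and its applications, and section 5 treats arithmetic schemes. Two technical statements are proved in the appendix.

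\subsection*{Notation and conventions}
The base ring $\Lambda$ is either a field or a number ring, that is, the ring of integers of a number field with one non-zero element inverted. We put $S=\Spec\Lambda$. The schemes $X,U,V$ are separated and of finite type over $S$. For a point $x$, we write $\dim x$ for the dimension of its closure. This number depends only on the residue field, so quasi-finite morphisms preserve it.

We fix a flat $\Lambda$-algebra $B$ of \emph{parameters}; the classical case, used in the introduction, is $B=\Lambda$. Affine space over $S$ is denoted by $\Af^n$. By $K$ we mean non-connective $K$-theory, which for rings agrees with Quillen's in non-negative degrees.

\section{Adelic rings and cohomology theories}

In this section, we recall the adelic cube, determine its behaviour under quasi-finite morphisms, and specify the cohomology theories that we use.

\subsection{The adelic cube}
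Let $X=\Spec A$. For an $A$-module $M$, put
\[
\Phi_kM=\prod_{\dim\p=k}\ \lim_n M_\p/\p^nM_\p .
\]
For $I=\{k_0<\dots<k_r\}$, put
\[
\Ad_I(X)=\Phi_{k_r}\cdots\Phi_{k_0}(A\otimes_\Lambda B),\qquad X_I=\Spec\Ad_I(X).
\]
The maps $\mathrm{id}\to\Phi_k$ make $I\mapsto \Ad_I(X)$ a commutative cube of $A$-algebras, with initial vertex $A\otimes_\Lambda B$.

\begin{lemma}\label{lem-phi}
Let $R$ be a flat $A$-algebra.
\begin{enumerate}
\item[a)] $\Phi_kR$ is flat over $A$, and $M\otimes_A\Phi_kR\simeq\Phi_k(M\otimes_AR)$ for every finite $A$-module $M$.
\item[b)] The quotient $\Phi_kR/\p\Phi_kR$ is zero if $\dim\p<k$, and is $R_\p/\p R_\p$ if $\dim\p=k$.
\item[c)] For an ideal $J\subseteq A$, we have $\Phi_kR=R^J\times R^\circ$, where $R^J$ is $J$-adically complete and $JR^\circ=R^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a single factor of $\Phi_k$, part a) is \cite[Tag 0912]{Stacks}. Over a Noetherian ring, products preserve flatness and commute with tensoring by finite modules, which proves a). Part b) is the case $M=A/\p$.

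For c), let $R^J$ be the product of the factors with $\p\supseteq J$. Each is $\p$-adically complete, hence $J$-adically complete \cite[Tag 090T]{Stacks}. In each remaining factor, $J$ generates the unit ideal. Both properties pass to products because $J$ is finitely generated.
\end{proof}

By c), the completed localization of $\Phi_kR$ at $\p$ involves only the primes containing $\p$. So for $B=\Lambda$, the ring $\Ad_I(X)$ is the usual restricted product over flags $\p_0\supset\dots\supset\p_r$ with $\dim\p_i=k_i$, compare \cite[section 2.3]{BK}.

Let $I\neq\emptyset$. An arbitrary subset $W\subseteq X$ defines an idempotent of $\Ad_{\{k_0\}}(X)$, hence an open and closed subscheme
\[
X_{I,W}\subseteq X_I .
\]
It corresponds to the flags whose smallest member has its generic point in $W$. A finite partition of the set $X$ thus decomposes $X_I$ into a disjoint union.

\subsection{Quasi-finite morphisms}
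A quasi-finite morphism $g\colon Y\to V$ of affine schemes of finite type preserves dimensions of points. It therefore induces a morphism of cubes $Y_I\to V_I$, functorially in $g$.

\begin{proposition}\label{prop-qf}
Let $g$ be as above and let $I\ne\emptyset$.
\begin{enumerate}
\item[a)] If $g$ is finite, then $Y_I\simeq V_I\times_VY$.
\item[b)] If $g$ is an open immersion, then $Y_I\simeq V_{I,Y}$.
\item[c)] In general, $Y_I\to V_I\times_VY$ is an open and closed immersion, and $Y_I\to V_I$ is finite.
\item[d)] Suppose that $g$ is \'etale, and that it is injective and induces isomorphisms of residue fields on a subset $W\subseteq Y$. Then $Y_{I,W}\simeq V_{I,g(W)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $V=\Spec A$ and $Y=\Spec A'$.

a) The Artinian ring $A'_\p/\p^nA'_\p$ is the product of its localizations at the primes over $\p$. Hence $\Phi_k^A=\Phi_k^{A'}$ on $A'$-modules. Now apply Lemma \ref{lem-phi}a repeatedly with $M=A'$.

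b) If $\p\notin Y$, then $\p A'=A'$. So again $\Phi_k^A=\Phi_k^{A'}$ on $A'$-modules. The factor of $\Ad_{\{k_0\}}(V)$ defined by $Y$ is $\Ad_{\{k_0\}}(Y)$, and each $\Phi_k$ preserves finite products.

c) By Zariski's main theorem, $Y$ is open in a finite $V$-scheme $\overline Y$. By a) and b), $Y_I$ is open and closed in $\overline Y_I=V_I\times_V\overline Y$, and it lies over $Y$. Both claims follow.

d) We have $Y_I\simeq V_I\times_{V_{\{k_0\}}}Y_{\{k_0\}}$. Indeed, this holds in cases a) and b), and it is stable under composition. So we may assume $I=\{k_0\}$. Then the claim follows from the isomorphisms $\OO_{V,g(w)}/\mathfrak m^n\simeq\OO_{Y,w}/\mathfrak m^n$ for $w\in W$.
\end{proof}

\subsubsection{}\label{sss-global}
For arbitrary $X$, part b) lets us glue the schemes $U_I$, for affine open $U\subseteq X$, along open and closed subschemes. For $I\neq\emptyset$ the result is an affine scheme $X_I=\Spec\Ad_I(X)$, flat over $X$. Explicitly, if $X=\bigsqcup W_i$ is a finite partition and $W_i$ lies in an affine open $U_i$, then $X_I=\bigsqcup (U_i)_{I,W_i}$. We put $X_\emptyset=X\otimes_\Lambda B$.

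Let $G$ be a presheaf of abelian groups taking finite disjoint unions to products, and let $I\ne\emptyset$. Then $U\mapsto G(U_I)=G(X_{I,U})$ is a flasque sheaf on $X$. Its sections with support in a closed subset $Z$ are $G(X_{I,Z})$. We write $G(\Ad^\bullet)$ for the complex of sheaves with terms $U\mapsto\bigoplus_{|I|=r+1}G(U_I)$, where $r\ge0$ and $I\subseteq[0,\dim X]$, and with the alternating differential. Its complex of global sections is $G(\Ad_X^\bullet)$.

\subsection{Cohomology theories}
Let $E$ be a presheaf of spectra on quasi-compact quasi-separated $S$-schemes. For a closed subset $Z\subseteq T$ with quasi-compact complement, let $E_Z(T)$ be the fibre of $E(T)\to E(T\setminus Z)$. If $T$ lies over $X$ and $Z\subseteq X$ is closed, then $E_Z(T)$ refers to the preimage of $Z$. We write $E(R)$ for $E(\Spec R)$.

\begin{definition}\label{def-theory}
We call $E$ a \emph{cohomology theory} if it has the following properties.
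\begin{enumerate}
\item[(E1)] It is a Nisnevich sheaf, and it is finitary: it takes cofiltered limits with affine transition maps to colimits.
\item[(E2)] Let $A$ be of finite type over $\Lambda$, let $J\subseteq A$ be an ideal, and let $R\to R'$ be a map of flat $A$-algebras with $R/JR\simeq R'/JR'$. Then $E_{V(J)}(R)\simeq E_{V(J)}(R')$.
\item[(E3)] Let $T$ be affine and $F\subseteq T$ closed with quasi-compact complement. Then the restriction $\pi_*E_F(\PP^1_T)\to\pi_*E_F(\Af^1_T)$ equals restriction to the section at infinity followed by pullback from $T$.
\end{enumerate}
\end{definition}
Property (E2) is formal excision. Property (E3) is the axiom COH2 of \cite[section 5.1]{CTHK}.

\begin{proposition}\label{prop-examples}
The following are cohomology theories:
\begin{enumerate}
\item[a)] $T\mapsto E(\mathrm{Perf}(T))$, for a localizing invariant $E$ of $\Lambda$-linear categories commuting with filtered colimits;
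\item[b)] the presheaf represented by a motivic spectrum in $\mathrm{SH}(S)$;
\item[c)] \'etale cohomology with coefficients in $\mu_m^{\otimes n}$, for $m$ invertible in $\Lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
a) Property (E1) is standard \cite{TT}. In (E2), flatness over $A$ gives $R'\otimes^L_RR/JR\simeq R/JR$. So the categories of perfect complexes supported on $V(J)$ are equivalent by \cite[Theorem 2.6.3]{TT}. For (E3), the bundles $\OO$ and $\OO(-1)$ identify $E_F(\PP^1_T)$ with $E_F(T)^{\oplus2}$. On each summand, both maps are pullback from $T$.

b), c) These presheaves are finitary $\Af^1$-invariant cdh sheaves satisfying Milnor excision. For b), see \cite[Proposition C.12]{Hoy14}, \cite[Proposition 6.24]{Hoy17} and \cite[Corollary 1.2]{EHIK}. For c), Milnor excision is \cite[Theorem 5.4]{BM}, and the rest is classical. We deduce (E2) in Proposition \ref{prop-formal}. For (E3), homotopy invariance on the two standard charts shows that restriction to $\Af^1_T$ is the pullback of the value at $1$, and that the values at $1$ and $\infty$ agree.
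\end{proof}

From now on, $E$ denotes a cohomology theory.

\section{Cousin complexes of the skeletal filtration}

In this section, $X$ is an arbitrary scheme of dimension $d$. We filter $E(X_I)$ by supports in $X$ and show that on each graded piece the adelic cube degenerates.

\subsection{Cousin complexes}
Let $T$ be a quasi-compact quasi-separated $X$-scheme. Put
\[
E_{\le k}(T)=\colim_{Z\subseteq X,\ \dim Z\le k}E_Z(T),\qquad E_x(T)=E_{\{x\}}(T\times_X\Spec\OO_{X,x}).
\]
So $E_{\le k}$ is cohomology with supports in the $k$-skeleton of $X$, and $E_{\le d}=E$. By (E1), there are the usual fibre sequences
\begin{equation}\label{eq-strata}
E_{\le k-1}(T)\to E_{\le k}(T)\to\bigoplus_{\dim x=k}E_x(T),
\end{equation}
see \cite[section 1]{CTHK}. Their boundary maps define the \emph{Cousin complex}
\[
C_q^p(T)=\bigoplus_{\dim x=d-p}\pi_{q-p}E_x(T),\qquad \partial\colon C^p_q(T)\to C_q^{p+1}(T),
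\]
with an augmentation $\pi_qE(T)\to C^0_q(T)$. For $E=K$ and $T=X$ smooth of pure dimension, d\'evissage identifies it with the Gersten complex, whose terms are $\bigoplus K_{q-p}(k(x))$.

\begin{lemma}\label{lem-splice}
Suppose that $\pi_jE_{\le k-1}(T)\to\pi_jE_{\le k}(T)$ vanishes for all $j$ when $k<d$, and for $j\in\{q-1,q\}$ when $k=d$. Then $\pi_qE(T)\to C_q^\bullet(T)$ is a resolution.
\end{lemma}
\begin{proof}
Splice the short exact sequences
$0\to\pi_{q-p}E_{\le d-p}(T)\to C^p_q(T)\to\pi_{q-p-1}E_{\le d-p-1}(T)\to0$
coming from \eqref{eq-strata}.
\end{proof}

\subsection{The adelic cube on a stratum}

\begin{proposition}\label{prop-stratum}
Let $x\in X$ have dimension $k$.
\begin{enumerate}
\item[a)] If some element of $I$ exceeds $k$, then $E_x(X_I)=0$.
\item[b)] If all elements of $I$ are smaller than $k$, then $E_x(X_I)\to E_x(X_{I\cup k})$ is an equivalence. This includes $I=\emptyset$.
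\end{enumerate}
\end{proposition}
\begin{proof}
In a), the preimage of $x$ in $X_I$ is empty by Lemma \ref{lem-phi}b.

In b), suppose first that $I\neq\emptyset$. Since $I$ and $I\cup k$ have the same least element, the decomposition of \ref{sss-global} splits our morphism into pieces of the form $\Spec\Phi_kR\to\Spec R$. Here $R$ is flat over the ring $A$ of an affine open $U\subseteq X$. If $x\notin U$, then $E_x$ vanishes on both sides. Otherwise, let $\p\subset A$ be the prime of $x$. The map $R_\p\to(\Phi_kR)_\p$ is a map of flat $A$-algebras, and it is an isomorphism modulo $\p$ by Lemma \ref{lem-phi}. So (E2) applies.

If $I=\emptyset$, choose an affine open $\Spec A$ containing $x$, and use the same argument with $R=A\otimes_\Lambda B$. The rest of $X_{\{k\}}$ has no points over $x$.
\end{proof}

\begin{corollary}\label{cor-rows}
\begin{enumerate}
\item[a)] For all $p,q$, the following complex is contractible:
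\[
0\to C^p_q(X_\emptyset)\to\bigoplus_{|I|=1}C^p_q(X_I)\to\dots\to C^p_q(X_{[0,d]})\to0 .
\]
\item[b)] Adelic descent holds: $E(X_\emptyset)\simeq\lim_{I\neq\emptyset}E(X_I)$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $\dim x=k$, then every edge of the cube $I\mapsto E_x(X_I)$ in the direction $k$ is an equivalence. The inverses of these edges give a contracting homotopy in a). The cube is also cartesian, so b) follows from \eqref{eq-strata} by induction on $k$.
\end{proof}

For localizing invariants and $B=\Lambda$, part b) is Kim's theorem \cite{Kim}.

\section{Gersten's conjecture for the adelic rings}

In this section, $X$ is smooth over $S$ of pure relative dimension $n$, and $I$ is non-empty. We call a closed subset $Z\subseteq X$ \emph{thin} if it contains no generic point of any fibre of $X\to S$. Over a field, this means that $Z$ is nowhere dense.

\subsection{Effacement}

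\begin{theorem}\label{thm-efface}
For every thin $Z\subseteq X$ there is a closed subset $Z'\supseteq Z$ of $X$, with $\dim Z'\le\dim Z+1$, such that
\[
\pi_*E_Z(X_I)\to\pi_*E_{Z'}(X_I)
\]
is zero.
\end{theorem}

Before giving the proof, we record the consequence that we need.

\begin{theorem}\label{thm-gersten}
If $\Lambda$ is a field, then for every $q$ the complex
\[
0\to\pi_qE(X_I)\to C^0_q(X_I)\to\dots\to C^d_q(X_I)\to0
\]
is exact. In particular, if $X$ is connected with function field $F$, then $\pi_qE(X_I)\to\pi_qE(X_I\times_X\Spec F)$ is injective.
\end{theorem}
\begin{proof}
Every closed subset of dimension less than $d$ is thin. So all the maps in Lemma \ref{lem-splice} vanish by Theorem \ref{thm-efface}.
\end{proof}

\subsubsection{}\label{sss-good}
Fix $Z$. Call a subset $W\subseteq X$ \emph{good} if the conclusion of Theorem \ref{thm-efface} holds with $X_{I,W}$ in place of $X_I$. Subsets of good sets are good, since they give direct summands. Finite unions of good sets are good: make the union disjoint, and take the union of the corresponding sets $Z'$. The open set $X\setminus Z$ is good, because $X_{I,X\setminus Z}$ has no points over $Z$.

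By Noetherian induction, it therefore suffices to show that for each $x\in Z$, some dense open subset of $\overline{\{x\}}$ is good.

We will use Nagata's change of coordinates. Let $x_1,\dots,x_{n-1},t$ be the coordinates on $\Af^n$. The substitution $x_i\mapsto x_i+t^{N^i}$ is an automorphism of $\Af^n$ over $S$. For large $N$, it makes a given non-zero polynomial over a residue field of $S$ monic in $t$, up to a scalar.

\subsection{The case of affine space}

\begin{proposition}\label{prop-affine}
Theorem \ref{thm-efface} holds for $X=\Af^n$.
\end{proposition}
\begin{proof}
Let $x\in Z$ lie over $s\in S$. We will find a good open neighbourhood of $x$.

Since $Z$ is thin, some polynomial $f$ in the ideal of $Z$ has non-zero image over $k(s)$. After Nagata's change of coordinates, this image is monic in $t$ up to a scalar. Write $\Af^n=\Af^1_V$ with $V=\Af^{n-1}$. Then $\{f=0\}\to V$ is quasi-finite at $x$. Choose an affine open neighbourhood $U$ of $x$ such that $Y=U\cap\{f=0\}$ is quasi-finite over $V$. Let $F\subseteq V$ be the closure of the image of $Z$, and put
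\[
Z'=\Af^1_F .
\]
Then $Z\subseteq Z'$ and $\dim Z'\le\dim Z+1$. We claim that $\pi_*E_Z(U_I)\to\pi_*E_{Z'}(U_I)$ is zero.

\smallskip\noindent\emph{Step 1: mapping to the adeles of $V$.}
By Lemma \ref{lem-phi}c, $\Ad_I(U)=R\times R^\circ$, where $R$ is $f$-adically complete and $f$ is invertible in $R^\circ$. As $E_Z(R^\circ)=0$, it suffices to prove the claim for $R$.

Let $Y_a\subseteq U$ be the subscheme defined by $f^a$. By Proposition \ref{prop-qf}a,
\[
R=\lim_a R/f^aR=\lim_a\Ad_I(Y_a).
\]
The projection $U\to V$ is not quasi-finite, but each $Y_a\to V$ is. We therefore get compatible maps $\Ad_I(V)\to\Ad_I(Y_a)$, and in the limit a map of $\OO(V)$-algebras $\Ad_I(V)\to R$. It extends to a map of flat $\OO(U)$-algebras
\[
P=\Ad_I(V)\otimes_{\OO(V)}\OO(U)\to R .
\]
Put $T=V_I$, so that $\Spec P$ is open in $\Af^1_T$.

\smallskip\noindent\emph{Step 2: excision.}
Modulo $f$, our map corresponds to $Y_I\to V_I\times_VY$. By Proposition \ref{prop-qf}c, it is the projection onto the direct factor defined by an idempotent of $P/fP$. Lift this idempotent to an element $e\in P$. The image of $e$ in $R$ is congruent to $1$ modulo $f$, hence is a unit. So we obtain a map
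\[
P'=P[1/e]\to R
\]
of flat $\OO(U)$-algebras which is an isomorphism modulo $f$. Since $f$ lies in the ideal of $Z$, (E2) gives
\begin{equation}\label{eq-exc1}
E_Z(P')\simeq E_Z(R).
\end{equation}

Let $Z^*\subseteq\Spec P'$ be the preimage of $Z$. It is closed in $\Spec P'/fP'=Y_I$, which is finite over $T$ by Proposition \ref{prop-qf}c. Hence $Z^*$ is closed in $\PP^1_T$. It is also constructible, so its complement is quasi-compact. Zariski excision gives
\begin{equation}\label{eq-exc2}
E_{Z^*}(\PP^1_T)\simeq E_Z(P').
\end{equation}

\smallskip\noindent\emph{Step 3: vanishing.}
Under \eqref{eq-exc1} and \eqref{eq-exc2}, the map $E_Z(R)\to E_{Z'}(R)$ is the composite
\[
E_{Z^*}(\PP^1_T)\to E_F(\PP^1_T)\to E_F(\Af^1_T)\to E_{Z'}(P')\to E_{Z'}(R).
\]
The set $Z^*$ misses the section at infinity. So any class in the image of the first arrow restricts to zero on that section. By (E3), it is killed by the second arrow.
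\end{proof}

\subsection{Globalization}
We need a version of Lindel's lemma \cite{Lin} that holds for all residue fields.

\begin{lemma}\label{lem-lindel}
Suppose that $x\in X$ is not a generic point of its fibre over $S$. Then there are an affine open neighbourhood $X'$ of $x$ and an \'etale morphism $\phi\colon X'\to\Af^n$ with $k(\phi(x))=k(x)$.
\end{lemma}
\begin{proof}
Choose any \'etale morphism to $\Af^n$ from a neighbourhood of $x$. The image of $x$ lies on a hypersurface in its fibre. After Nagata's change of coordinates, projection to $V=\Af^{n-1}$ is a smooth morphism $\psi$ of relative dimension one, and $x$ is a closed point of its fibre $C$ over $v=\psi(x)$. Consider the exact sequence
\[
\mathfrak m_{C,x}/\mathfrak m_{C,x}^2\to\Omega_{C/k(v)}\otimes k(x)\to\Omega_{k(x)/k(v)}\to0 ,
\]
whose middle term is one-dimensional. A finite field extension whose module of differentials has dimension at most one is simple. So $k(x)=k(v)(\tau)$ for some $\tau$.

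We claim that $\tau$ has a lift $t\in\OO_{X,x}$ such that $dt$ generates the middle term. If $\Omega_{k(x)/k(v)}\neq0$, any lift works. Otherwise the first arrow is surjective, and we can correct a given lift by an element of the maximal ideal. Now $\phi=(\psi,t)$ is \'etale at $x$ and has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-efface}]
Let $x\in Z$, and take $\phi\colon X'\to\Af^n$ as in Lemma \ref{lem-lindel}. Then $\phi$ is an immersion on a dense open subset $W$ of $\overline{\{x\}}\cap X'$. By \ref{sss-good}, it suffices to show that $W$ is good. Proposition \ref{prop-qf}d gives an isomorphism
\begin{equation}\label{eq-nis}
X_{I,W}\simeq(\Af^n)_{I,\phi(W)}
\end{equation}
over $\Af^n$.

Let $Z_1$ be the closure of $\phi(Z\cap X')$. It is thin. Indeed, every generization of the generic point of a fibre of $\Af^n\to S$ is again the generic point of a fibre. So if $Z_1$ contained such a point, then so would $\phi(Z\cap X')$. Since $\phi$ is \'etale, this would contradict the thinness of $Z$.

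Proposition \ref{prop-affine} provides $Z_1'\supseteq Z_1$ with $\dim Z_1'\le\dim Z+1$. Let $Z'$ be the union of $Z$ and the closure of $\phi^{-1}(Z_1')$ in $X$. Then $\dim Z'\le\dim Z+1$, and the map for $Z\subseteq Z'$ factors as
\[
E_Z(X_{I,W})\to E_{Z_1}(X_{I,W})\to E_{Z_1'}(X_{I,W})\to E_{Z'}(X_{I,W}).
\]
By \eqref{eq-nis}, the middle arrow is a direct summand of the corresponding map for $(\Af^n)_I$. It therefore vanishes on homotopy groups.
\end{proof}

\section{The main theorem}

In this section, we combine the two exactness statements and derive the applications. We write $\EE_q$ for the Zariski sheaf on $X$ associated with $U\mapsto\pi_qE(U_\emptyset)$.

\subsection{The idelic resolution}

\begin{proposition}\label{prop-double}
Let $X$ have pure dimension $d$. Suppose that $\pi_qE(X_I)\to C^\bullet_q(X_I)$ is a resolution for every $I\neq\emptyset$. Then for open $U\subseteq X$, the complexes $\pi_qE(\Ad_U^\bullet)$ and $C^\bullet_q(U_\emptyset)$ are connected by quasi-isomorphisms. These are natural in $U$ and compatible with the augmentations from $\pi_qE(U_\emptyset)$.
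\end{proposition}
\begin{proof}
The hypothesis passes to $U$, because $U_I$ is open and closed in $X_I$. Consider the finite double complex
\[
D^{p,r}=\bigoplus_{|I|=r+1}C^p_q(U_I),\qquad p,r\ge0 .
\]
By hypothesis, $\pi_qE(\Ad_U^\bullet)\to\mathrm{Tot}\,D$ is a quasi-isomorphism. By Corollary \ref{cor-rows}a, so is $C^\bullet_q(U_\emptyset)\to\mathrm{Tot}\,D$. The two resulting maps from $\pi_qE(U_\emptyset)$ to $D^{0,0}$ agree by functoriality.
\end{proof}

\begin{theorem}\label{thm-main}
Let $X$ be smooth of pure dimension $d$ over a field. For every cohomology theory $E$ and every $q$,
\[
0\to\EE_q\to\pi_qE(\Ad^0)\to\dots\to\pi_qE(\Ad^d)\to0
\]
is a flasque resolution. In particular, $H^p(\pi_qE(\Ad_X^\bullet))\simeq H^p(X,\EE_q)$.
\end{theorem}
\begin{proof}
The terms are flasque by \ref{sss-global}. By Theorem \ref{thm-gersten} and Proposition \ref{prop-double}, it remains to know that the complex of sheaves $U\mapsto C^\bullet_q(U_\emptyset)$ resolves $\EE_q$.

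This is the Bloch-Ogus-Gabber theorem \cite[section 5.1]{CTHK}: on a smooth variety, the Cousin complexes of a theory satisfying \'etale excision and (E3) resolve its Zariski sheaves. We apply it to $E(-\otimes_\Lambda B)$. It is stated there for infinite fields, an assumption needed only for Gabber's presentation lemma. Over finite fields that lemma is \cite[Theorem 1.1]{HK}.
\end{proof}

\begin{corollary}\label{cor-ss}
Let $\EE$ be the sheaf of spectra $U\mapsto E(U_\emptyset)$. In the situation of Theorem \ref{thm-main}, there are compatible equivalences
\[
\Gamma(X,\tau_{\ge q}\EE)\simeq\lim_{I\neq\emptyset}\tau_{\ge q}E(X_I).
\]
Hence the Brown-Gersten spectral sequence and the spectral sequence of Corollary \ref{cor-rows}b agree from $E_2$ on.
\end{corollary}
\begin{proof}
Put $\EE^I(U)=E(U_I)$. For $I\ne\emptyset$, the presheaf $U\mapsto\tau_{\ge q}E(U_I)$ is already a sheaf, because covers split. So it is the truncation $\tau_{\ge q}\EE^I$. By Theorem \ref{thm-main}, each homotopy sheaf of the cube $I\mapsto\tau_{\ge q}\EE^I$ gives an exact complex. Since $X$ is Noetherian of finite dimension, the cube is cartesian. Now take global sections. The tower on the left defines the Brown-Gersten spectral sequence, and the tower on the right is the d\'ecalage of the filtration by $|I|$.
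\end{proof}

\subsection{The residue map}\label{ss-residue}
The comparison with the Cousin complex can be made explicit. Extend the double complex by $D^{p,-1}=C^p_q(X_\emptyset)$, and let $\delta$ denote the differential of the cube. Let $h$ be the contracting homotopy of Corollary \ref{cor-rows}a. On $C^p_q(X_I)$ it vanishes unless $\max I=d-p$. In that case it is, up to sign, the inverse of the isomorphism $C^p_q(X_{I\setminus\{d-p\}})\to C^p_q(X_I)$.

Let $\alpha_0\in D^{0,p}$ be the image of an adelic $p$-cocycle $\alpha$, and put $\alpha_{i+1}=\partial h\alpha_i$ for $i<p$. By induction, $\partial\alpha_i=0$ and $\delta\alpha_i=0$, so $\alpha_i=\delta h\alpha_i$. Thus all the $\alpha_i$ are cohomologous up to sign in the total complex. It follows that $\alpha$ corresponds, up to sign, to the Cousin cocycle
\[
\nu(\alpha)=h(\partial h)^p\alpha_0\in C^p_q(X_\emptyset).
\]
Only the component of $\alpha$ with $I=\{d-p,\dots,d\}$ contributes. Expanding each $\partial$ as a sum over points writes $\nu(\alpha)$ as a finite sum of iterated boundary maps, indexed by flags of subvarieties of codimensions $0,1,\dots,p$. For a curve and $K_1$, this is the divisor of an idele.

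\subsection{Applications}
Here $X$ is smooth of pure dimension $d$ over a field, and $B=\Lambda$ unless stated otherwise.

\begin{corollary}\label{cor-chow}
We have $H^p(K_q(\Ad_X^\bullet))\simeq H^p(X,\KK_q)$, and $\nu$ induces an isomorphism
\[
H^p\bigl(K_p(\Ad_X^\bullet)\bigr)\simeq\CH^p(X).
\]
The Alexander-Whitney product corresponds, up to sign, to the intersection product. For any closed subscheme $Z\subseteq X$, the subcomplex with terms $K_p(X_{I,Z})$ has $p$-th cohomology $\CH_{d-p}(Z)$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm-main} to $E=K$. The Gersten resolution gives $H^p_Z(X,\KK_p)=\CH_{d-p}(Z)$ \cite[section 7]{Qui}, and sections with supports were described in \ref{sss-global}. The Alexander-Whitney product makes $\bigoplus_qK_q(\Ad^\bullet)$ a multiplicative resolution of $\bigoplus_q\KK_q$. So it induces the cup product, which is the intersection product up to sign \cite{Gra}.
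\end{proof}

The last statement gives an idelic description of the Chow groups of every quasi-projective variety, including singular ones.

\begin{corollary}\label{cor-cft}
Let $X$ be smooth, projective and geometrically connected over a finite field.
\begin{enumerate}
\item[a)] The idele class group $K_d(\Ad_{[0,d]})/\sum_i\operatorname{im}K_d(\Ad_{[0,d]\setminus i})$ is canonically isomorphic to the subgroup of $\pi_1^{\mathrm{ab}}(X)$ whose elements act on the constants by integral powers of Frobenius.
\item[b)] For $m$ prime to the characteristic, there is an exact sequence of \'etale cohomology groups
\[
0\to\bigoplus_{|I|=1}H^{d+1}(\Ad_I,\mu_m^{\otimes d})\to\dots\to H^{d+1}(\Ad_{[0,d]},\mu_m^{\otimes d})\to\Z/m\to0 .
\]
\end{enumerate}
\end{corollary}
\begin{proof}
By Corollary \ref{cor-chow}, the group in a) is $\CH_0(X)$. Kato and Saito \cite{KS} identify $\CH_0(X)$ with the stated subgroup.

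By Theorem \ref{thm-gersten} and Proposition \ref{prop-double}, the adelic complex in b) is quasi-isomorphic to the Cousin complex. By purity, this is the Kato complex, with terms $\bigoplus_{\dim x=k}H^{k+1}(k(x),\mu_m^{\otimes k})$. Kerz and Saito \cite{KeS} proved that its homology is $\Z/m$ at $k=0$ and vanishes elsewhere.
\end{proof}

For a curve, part b) is the sequence of Albert-Brauer-Hasse-Noether.

\subsubsection{The condensed structure}
Let $\Lambda$ be a finite field, so that \cite{BK} equips each $\Ad_I(X)$ with the structure of a solid ring. Evaluation at an extremally disconnected set $T$ commutes with limits and colimits. Hence the $T$-points of that ring are our $\Ad_I(X)$ for the parameter algebra $B=C(T,\Lambda)$. The derived completions of \cite{BK} agree with ours by flatness.

This $B$ is a filtered colimit of finite products of copies of $\Lambda$. So $C^\bullet_q(X_\emptyset)=C(T,\Z)\otimes C^\bullet_q(X)$. Proposition \ref{prop-double} is natural in $B$, and we obtain the following.

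\begin{corollary}
The complex of condensed abelian groups $K_q(\Ad_X^\bullet)$ has discrete cohomology groups $H^p(X,\KK_q)$.
\end{corollary}

\section{Arithmetic schemes}

In this section, $\Lambda$ is a number ring, $B=\Lambda$, and $X$ is smooth over $\Lambda$ of pure dimension $d$. The components of the closed fibres are not thin, and they require a separate argument.

\subsection{Reduction to the closed fibres}

\begin{proposition}\label{prop-reduce}
Let $I\neq\emptyset$. Suppose that $\pi_jE(\Ad_I(X))\to\pi_jE(\Ad_I(X)\otimes\Q)$ is injective for $j\in\{q-1,q\}$. Then $\pi_qE(X_I)\to C_q^\bullet(X_I)$ is a resolution.
\end{proposition}
\begin{proof}
We check the hypothesis of Lemma \ref{lem-splice}. Closed subsets of dimension at most $d-2$ are thin, so Theorem \ref{thm-efface} settles the case $k<d$.

For $k=d$, let $\alpha\in\pi_jE(X_I)$ come from supports in a nowhere dense closed subset $Z$. The presheaf $E'=E(-\otimes\Q)$ is again a cohomology theory. The spectrum $E'_Z(X_I)$ does not change if we replace $Z$ by the closure of its generic fibre, which is thin. By Theorem \ref{thm-efface} for $E'$, the image of $\alpha$ in $\pi_jE'(X_I)$ vanishes. So $\alpha=0$ for $j\in\{q-1,q\}$.
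\end{proof}

\subsection{Finite coefficients}
Let $m$ be invertible in $\Lambda$.

\begin{proposition}\label{prop-vertical}
For $j\ge1$ and $I\ne\emptyset$, the map $K_j(\Ad_I(X);\Z/m)\to K_j(\Ad_I(X)\otimes\Q;\Z/m)$ is injective.
\end{proposition}
\begin{proof}
By \ref{sss-global}, we may assume that $X$ is affine. The fibre of the map of spectra is the direct sum, over the closed points $s\in S$, of the spectra with supports over $s$. So we may treat one $s$ at a time.

Let $O$ be the completion of $\Lambda$ at $s$, with uniformizer $\pi$ and residue field $\kappa$ of characteristic $p$. Let $R$ be the $\pi$-adically complete factor of $\Ad_I(X)$ given by Lemma \ref{lem-phi}c. It is flat over $O$, and $\overline R=R/\pi R=\Ad_I(X_s)$. We must show that a class $\alpha\in K_j(R;\Z/m)$ which vanishes over $R[1/\pi]$ is zero.

Let $i\colon\Spec\overline R\to\Spec R$ be the inclusion. The boundary map of the localization sequence is $K(R)$-linear, and it sends $\{\pi\}\in K_1(R[1/\pi])$ to $\pm[\overline R]$. Applying it to $\{\pi\}\cdot\alpha=0$ gives
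\[
i_*i^*\alpha=0\quad\text{in}\quad K_j(R\text{ on }\pi;\Z/m).
\]
By Gabber's rigidity theorem for henselian pairs \cite[Theorem 1]{Gab}, $i^*$ is bijective on $K_j(-;\Z/m)$ for $j\ge1$. It remains to prove that $i_*$ is injective.

Apply Proposition \ref{prop-qf}a to the Frobenius of $X_s$. It shows that the Frobenius of $\overline R$ is the base change of that of $X_s$. This has two consequences.

First, the Frobenius of $\overline R$ is finite locally free, and its class comes from an element of $K_0(X_s)$ which is invertible in $K_0(X_s)[1/p]$. By the projection formula, $K_j(\overline R;\Z/m)$ injects into $K_j(\overline R_{\perf};\Z/m)$.

Second, $\overline R$ is flat and relatively perfect over $X_s$, so its cotangent complex over $X_s$ vanishes \cite[Lemma 6.5.13]{GR}. Thus $L_{\overline R/\kappa}$ is a projective module in degree zero. There is then no obstruction to lifting $\overline R\to\overline R_{\perf}$, one power of $\pi$ at a time, to a map of $O$-algebras
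\[
R\to W_O(\overline R_{\perf})=O\otimes_{W(\kappa)}W(\overline R_{\perf}).
\]

Both rings are $\pi$-torsion free, so $i_*$ is compatible with this map. The pushforward for $W_O(\overline R_{\perf})$ is injective by Proposition \ref{prop-witt}. Hence so is the pushforward for $R$.
\end{proof}

\begin{theorem}\label{thm-arith}
For $q\ge2$, the complex $K_q(\Ad^\bullet;\Z/m)$ is a flasque resolution of $\KK_q(\Z/m)$. For $p\ge2$, the residue map gives $H^p(K_p(\Ad_X^\bullet;\Z/m))\simeq\CH^p(X)/m$.
\end{theorem}
\begin{proof}
By Propositions \ref{prop-vertical}, \ref{prop-reduce} and \ref{prop-double}, our complex is quasi-isomorphic to the Gersten complex with coefficients in $\Z/m$. For schemes smooth over a Dedekind ring, that complex resolves $\KK_q(\Z/m)$ by Gillet-Levine \cite{GL} and Gillet \cite{Gil}. For $q=p$, its $p$-th cohomology is the cokernel of the divisor map $\bigoplus k(y)^\times/m\to\bigoplus\Z/m$, which is $\CH^p(X)/m$.
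\end{proof}

\appendix
\section{Formal excision and d\'evissage}

In this appendix, we prove the two statements used in Propositions \ref{prop-examples} and \ref{prop-vertical}.

\subsection{Formal excision}
Milnor excision means the following: if a ring map $P\to P'$ carries an ideal $N$ isomorphically onto an ideal of $P'$, then $E$ takes the square formed by $P,P',P/N,P'/N$ to a cartesian square. Its relation to formal gluing is familiar from the work of Bhatt and Mathew on arc-sheaves \cite{BM}.

\begin{proposition}\label{prop-formal}
A finitary $\Af^1$-invariant cdh sheaf of spectra that satisfies Milnor excision satisfies \textup{(E2)}.
\end{proposition}
\begin{proof}
Suppose first that $J=(f)$ for a non-zero-divisor $f\in A$. By flatness, $f$ is a non-zero-divisor in $R$ and in $R'$. Choose generators $r_{\lambda,0}$ of the $R$-algebra $R'$. Since $R/f\simeq R'/f$, we can write inductively
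\[
r_{\lambda,n}=a_{\lambda,n}+fr_{\lambda,n+1},\qquad a_{\lambda,n}\in R,\quad r_{\lambda,n+1}\in R' .
\]
Let $P$ be the colimit over $n$ of the polynomial rings $R[\{z_{\lambda,n}\}_\lambda]$, with transition maps $z_{\lambda,n}\mapsto a_{\lambda,n}+fz_{\lambda,n+1}$. Because $E$ is finitary and $\Af^1$-invariant, $E(R)\simeq E(P)$ and $E(R[1/f])\simeq E(P[1/f])$. So $E_{V(f)}(R)\simeq E_{V(f)}(P)$.

The assignment $z_{\lambda,n}\mapsto r_{\lambda,n}$ defines a surjection $P\to R'$, with kernel $N$, say. Modulo $f$, the transition maps factor through $R/f$. Hence $P/f\simeq R/f\simeq R'/f$. Since $P$ and $R'$ are $f$-torsion free, $f$ acts bijectively on $N$. Thus $P\to P[1/f]$ maps $N$ isomorphically onto an ideal, and Milnor excision gives $E_{V(f)}(P)\simeq E_{V(f)}(R')$.

For general $J$, let $\widetilde X$ be the blow-up of $\Spec A$ along $J$, with exceptional divisor $D$. By cdh descent,
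\[
E_{V(J)}(R)\simeq E(R/JR)\times_{E(D_R)}E_D(\widetilde X_R),
\]
and likewise for $R'$. We have $R/JR\simeq R'/JR'$ and $D_R\simeq D_{R'}$. Finally, $E_D(\widetilde X_R)\simeq E_D(\widetilde X_{R'})$ by Zariski descent and the principal case, applied on the charts of the blow-up and their intersections.
\end{proof}

\subsection{D\'evissage for Witt vectors}
We keep the notation $O,\pi,\kappa,p,m$ of Proposition \ref{prop-vertical}. The first half of the following proof, for perfections of smooth algebras, follows Bhatt and Scholze \cite[section 5]{BS}.

\begin{proposition}\label{prop-witt}
For every perfect $\kappa$-algebra $C$, the map
\[
i_*\colon K(C)/m\to Q(C):=K(W_O(C)\text{ on }\pi)/m
\]
is injective on homotopy groups.
\end{proposition}
\begin{proof}
Both sides commute with filtered colimits of perfect algebras. For $Q$, this follows from (E1) and from (E2) applied to $\colim W_O(C_i)\to W_O(\colim C_i)$.

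Suppose that $C$ is the perfection of a smooth $\kappa$-algebra. Choose a $\pi$-adically complete flat lift of the smooth algebra over $O$, together with a lift of its $|\kappa|$-power Frobenius. The lift is regular, and $W_O(C)$ is the completion of its colimit along the lifted Frobenius. By Quillen's d\'evissage and (E2), $i_*$ is an equivalence.

By Temkin's inseparable local uniformization, every perfect valuation ring is a filtered colimit of smooth $\mathbb{F}_p$-algebras \cite[Proposition 4.1.1]{AD}. Hence $i_*$ is an equivalence for all perfect valuation rings over $\kappa$.

Now regard $i_*$ as a map of presheaves on affine $\kappa$-schemes of finite type, by precomposing with perfection. Henselian valuation rings form a conservative family of points for the cdh topology \cite{GK}. So $i_*$ becomes an equivalence after cdh hypersheafification.

The source is already a cdh hypersheaf. Indeed, $K/m\simeq KH/m$ on $\kappa$-schemes because $p\nmid m$ \cite{Wei}, and $KH$ satisfies cdh descent \cite{Cis}. Descent passes to the colimit along Frobenius, and on Noetherian schemes of finite dimension it implies hyperdescent.

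Therefore $i_*$ has a retraction when $C$ is the perfection of an algebra of finite type. Injectivity for arbitrary $C$ follows by passing to filtered colimits.
\end{proof}

\end{document}
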